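\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\fCM}{\mathfrak{CM}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\raj}{\mathrm{raj}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\RD}{\mathsf{RD}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
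\newtheorem{remark}[theorem]{Remark}

\title[Regularity of Iwahori matrix Schubert varieties]{Castelnuovo--Mumford regularity of\\ Iwahori matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matrix Schubert varieties are the closures of Borel double cosets in a space of complex matrices. Pechenik, Speyer and Weigandt expressed their Castelnuovo--Mumford regularity through a permutation statistic, the Rajchgot index. We extend their theorem to matrices over $\CC[t]/(t^N)$, for every $N$ and every rectangular shape, with Iwahori subgroups in place of Borel subgroups. For each orbit closure we determine the regularity, as well as the degree and the leading term of the $K$-polynomial. We also show that the highest-degree part of the $K$-polynomial factors. For square matrices the factors are generating functions of multiline queues, so the extremal Betti number is a product of two stationary weights of the totally asymmetric exclusion process on a ring.
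\end{abstract}

\maketitle

\section{Introduction}

The \emph{matrix Schubert varieties} are the closures of the orbits of complex matrices under downward row operations and rightward column operations. They are Cohen--Macaulay \cite{Fulton}, and their $K$-polynomials are Grothendieck polynomials \cite{KM}. Their \emph{Castelnuovo--Mumford regularity} can therefore be read from the degree of a Grothendieck polynomial. After the Grassmannian case was settled in \cite{RRRSW}, Pechenik, Speyer and Weigandt \cite{PSW} found this degree for every permutation, together with the leading term of the highest-degree part. Other descriptions of the degree and of the highest-degree part appear in \cite{DMS,PY,Yu}, and the support is studied in \cite{CR}. Regularity formulas are also known for ladder determinantal varieties \cite{RRW} and for skew-symmetric matrix Schubert varieties \cite{Chou}.

Complex matrices are the first of a sequence of spaces. Fix $m\le n$, let $O=\CC[[t]]$, let $M$ be the space of $m\times n$ matrices over $O$, and put $M_N=M/t^NM$. Let $I_-\subset GL_m(O)$ and $I_+\subset GL_n(O)$ be the \emph{Iwahori subgroups} of matrices that are respectively lower and upper triangular modulo $t$. The group $G=I_-\times I_+$ acts on $M_N$ by row and column operations. We call its orbit closures \newword{Iwahori matrix Schubert varieties}. They are cones in the affine space $M_N$. For $N=1$ they are the usual matrix Schubert varieties. For larger $N$ they include the components of the jet schemes of determinantal varieties \cite{Docampo}. The principal components were studied in \cite{Jonov,GJS}, and their Hilbert series were recently found by Xu and Zuo \cite{XZ}. In this paper we compute the regularity of every Iwahori matrix Schubert variety.

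Let $\cW_{m,n}$ be the set of injections $w\colon\ZZ\to\ZZ$ such that $w(i+m)=w(i)-n$ for all $i$ and $w(1),\dots,w(m)\ge1$. We specify $w$ by the list $(w(1),\dots,w(m))$, which may be any list of positive integers that are distinct modulo $n$. For $i\in[m]$, write $w(i)=j_i+d_in$ with $j_i\in[n]$. Let $\dot w\in M$ have the entries $t^{d_i}$ in the positions $(i,j_i)$ and zeros elsewhere. For $N>\max d_i$, let $X_w\subseteq M_N$ be the closure of $G\dot w$. Increasing $N$ multiplies $X_w$ by an affine space, and up to such a factor every orbit closure is some $X_w$ (Lemma~\ref{lem:orbits}).

A \newword{hole} of $w$ is an integer outside its image; there are none if $m=n$. Let $\eta(a,b)$ be the number of holes between $w(a)$ and $w(b)$. For $i\in\ZZ$, define
\begin{align*}
\SE(i)&=\{b>i: w(b)>w(i)\},\\
\chi_i&=\max\{s-\eta(i_0,i_s): s\ge0,\ i=i_0<\dots<i_s,\ w(i_0)<\dots<w(i_s)\},\\
e_i&=|\SE(i)|-\chi_i .
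\end{align*}
The set $\SE(i)$ is finite, and $\chi_i$ and $e_i$ are nonnegative and depend only on $i$ modulo $m$. The \newword{Rothe diagram} of $w$ is
\[
\RD(w)=\{(i,j): i\in[m],\ 1\le j<w(i),\ j\ne w(a)\text{ for all }a<i\}.
\]
We put $\inv(w)=|\RD(w)|$ and define the \newword{Rajchgot index}
\[
\raj(w)=\inv(w)+e_1+\dots+e_m .
\]

Give the coefficient of $t^k$ in the entry $(i,j)$ the weight $x_iy_jq^k$, and set $x_{i+m}=qx_i$ and $y_{j+n}=qy_j$. Let $\cK_w(\bx;\by;q)$ be the $K$-polynomial of $X_w$ for this multigrading. Degree will always mean total degree in $\bx$, which corresponds to the standard grading. Following \cite{PSW}, we call the highest-degree part of $(-1)^{\inv(w)}\cK_w$ the \newword{Castelnuovo--Mumford polynomial} $\fCM_w$.

\begin{theorem}\label{thm:main}
For every $w\in\cW_{m,n}$, the variety $X_w$ is Cohen--Macaulay of codimension $\inv(w)$, and
\[
\deg\cK_w=\raj(w),\qquad \reg X_w=\raj(w)-\inv(w)=e_1+\dots+e_m .
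\]
Moreover, the monomial
\[
\bm_w=\prod_{(i,j)\in\RD(w)}x_iy_j\ \prod_{i=1}^m\bigl(x_iy_{w(i)}\bigr)^{e_i}
\]
has coefficient $1$ in $\fCM_w$. Every other monomial of $\fCM_w$ is $\bm_w$ times a nonempty product of ratios $x_i/x_{i+1}$ and $y_j/y_{j+1}$.
\end{theorem}

\begin{example}\label{ex:main}
Let $m=n=3$ and $w=(1,6,8)$. The positive terms of $w(1),w(2),\dots$ form the word $1\,6\,8\,3\,5\,2$. The sets $\SE(1),\SE(2),\SE(3)$ have sizes $5,1,0$, and $\chi=(2,1,0)$, so $e=(3,0,0)$. The Rothe diagram is $\{2,3\}\times\{2,3,5\}$. Hence $X_w$ has codimension $6$ and regularity $3$, and $\bm_w=q^2(x_1x_2x_3)^3y_1^3y_2^4y_3^2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The codimension is found in Lemma~\ref{lem:resolution}, and the Cohen--Macaulay property follows from Proposition~\ref{prop:rational}. The remaining claims are Theorem~\ref{thm:degree}.
\end{proof}

\begin{remark}
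Suppose that $m=n$ and that $w(1)\cdots w(n)$ is a permutation in $S_n$. We may take $N=1$, and then $\cK_w=\mathfrak G_w(1-\bx;1-\by)$ is a double Grothendieck polynomial in shifted variables. The statistics $\inv$ and $\raj$ are the usual ones, and $\bm_w=\bx^{\mathrm{rajcode}(w)}\by^{\mathrm{rajcode}(w^{-1})}$. Since $q$ is absent, the ratios $x_n/x_{n+1}$ and $y_n/y_{n+1}$ cannot occur. Thus \cite[Theorem~1.1]{PSW} is a special case of Theorem~\ref{thm:main}.
\end{remark}

The factorization in \cite[Theorem~1.4]{PSW} also extends, and for square matrices we can identify the factors. For $\chi\in\ZZ_{\ge0}^n$, let $F_\chi(\bx;q)$ be the generating function of the multiline queues of type $\chi$, recalled in Section~\ref{sec:queues}. Put
\[
\fR_\chi(\bx;q)=\bx^{\chi}F_\chi(x_1^{-1},\dots,x_n^{-1};q^{-1}).
\]

\begin{theorem}\label{thm:introfactor}
For every $w\in\cW_{m,n}$, the polynomial $\fCM_w$ is a polynomial in $\bx$ times a polynomial in $\by$, both with coefficients in $\ZZ[q^{\pm1}]$. If $m=n$, then
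\[
\fCM_w=\bm_w\,\fR_{\chi(w)}(\bx;q)\,\fR_{\chi(w^{-1})}(\by;q).
\]
In this case the extremal Betti number of $X_w$, in homological degree $\inv(w)$ and internal degree $\raj(w)$, counts the pairs of multiline queues of types $\chi(w)$ and $\chi(w^{-1})$.
\end{theorem}

\begin{proof}
See Theorem~\ref{thm:factor}. The last claim follows by setting all variables to $1$ and applying Lemma~\ref{lem:duality}.
\end{proof}

In Example~\ref{ex:main} we have $\chi(w^{-1})=(2,0,1)$ and $\fCM_w=\bm_w(1+y_1/y_2)$. By a theorem of Ferrari and Martin \cite{FM}, the numbers of multiline queues of the various types are the stationary weights of the multispecies totally asymmetric exclusion process on a ring. For $w\in S_n$, a different description of the factors, through Schubert polynomials, follows from \cite{PY,Yu}. For $m<n$ we prove the factorization and obtain a recursion for the factors, but we do not have a closed formula for them.

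Our route to the degree differs from the pipe dream arguments of \cite{PSW}. The highest-degree part of $\cK_w$ is dual to the lowest-degree part of the canonical module. We list all Iwahori eigenvectors in that module, and the least of them gives $\chi$. The geometric tools are classical: Kempf's collapsing of vector bundles \cite{Kempf}, a canonical bundle computation in the manner of Ramanathan \cite{Ramanathan}, and the normality argument of Mehta and Srinivas \cite{MS}.

Section~\ref{sec:background} collects background, and Section~\ref{sec:index} treats the combinatorics of the Rajchgot index. In Section~\ref{sec:geometry} we resolve $X_w$ and verify that it has rational singularities. Section~\ref{sec:degrees} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:factor} proves Theorem~\ref{thm:introfactor}.

\section{Background}\label{sec:background}

\subsection{Orbits}
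The following lemma holds over any algebraically closed field.

\begin{lemma}\label{lem:orbits}\leavevmode
\begin{enumerate}
\item If $N>\max d_i$, then $G\dot w$ is a union of cosets of $t^NM$.
\item Every matrix of rank $m$ in $M$ lies in some orbit $G\dot w$.
\item Every $G$-orbit closure in any $M_N$ has the same preimage in $M$ as some $X_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix $\dot w$ has a right inverse $\dot w^+$ with nonzero entries $t^{-d_i}$. For $E\in t^NM$, we have $\dot w+E=\dot w(1+\dot w^+E)\in\dot wI_+$.

(2) Among the nonzero coefficients, of $t^k$ in the entry $(i,j)$, choose one minimizing $k+i/m+j/n$. The other entries of row $i$ and column $j$ are divisible by $t^k$, and those to the left or above are divisible by $t^{k+1}$. So we can use $G$ to clear them and to rescale the entry $(i,j)$ to $t^k$. Now delete row $i$ and column $j$ and induct.

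(3) The preimage contains a matrix of rank $m$, say with a maximal minor of valuation $d$. Work in $M_{N'}$ with $N'>\max(N,d)$. In the irreducible preimage, the locus where some maximal minor has valuation at most $d$ is open and nonempty. By (2), it is a finite union of orbits $G\dot w$ with $\sum d_i\le d$. One of them is dense.
\end{proof}

\subsection{Castelnuovo--Mumford regularity}
Let $R=\CC[M_N]$ and let $A$ be a multigraded quotient of $R$. Its \newword{$K$-polynomial} is the alternating sum of the characters of the modules $\operatorname{Tor}^R_i(A,\CC)$. Its \newword{regularity} is the largest $j-i$ with $\operatorname{Tor}^R_i(A,\CC)_j\ne0$.

\begin{lemma}\label{lem:duality}
Suppose that $A$ is Cohen--Macaulay of codimension $c$, and that the lowest nonzero degree of $E=\operatorname{Ext}^c_R(A,R)$ is $-r$. Then the $K$-polynomial of $A$ has degree $r$, and $\reg A=r-c$. The degree $r$ part of the $K$-polynomial is $(-1)^c$ times the character of $\operatorname{Tor}^R_c(A,\CC)_r\cong(E_{-r})^*$.
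\end{lemma}

\begin{proof}
The dual of the minimal free resolution of $A$ is the minimal free resolution of $E$. Along a minimal resolution, the least degree of a generator strictly increases.
\end{proof}

A complex variety $X$ has \newword{rational singularities} if $R\mu_*\cO_Y=\cO_X$ for one, and hence every, resolution $\mu\colon Y\to X$. In this case $X$ is Cohen--Macaulay and $\mu_*\omega_Y=\omega_X$ \cite[Theorem~5.10]{KoMo}.

\subsection{Frobenius splitting}\label{sec:splitting}
We need three facts in characteristic $p$, from \cite[Chapter~1]{BK}.
\begin{itemize}
\item[(F1)] On a smooth variety $Y$, a section $\theta$ of $\omega_Y^{-1}$ determines, through $\theta^{p-1}$, an $\cO_Y$-linear map $\phi\colon F_*\cO_Y\to\cO_Y$. If $\theta$ vanishes near a point exactly on the $\dim Y$ coordinate hyperplanes of a local coordinate system, to order one, then $\phi(1)\neq0$ at that point. If $\phi(1)=1$, then $\phi$ splits $Y$ compatibly with the components of the divisor of $\theta$ and with their intersections.
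\item[(F2)] If $\mu_*\cO_Y=\cO_X$ for a proper map $\mu\colon Y\to X$, then a splitting of $Y$ compatible with $Y'$ induces a splitting of $X$ compatible with $\mu(Y')$.
\item[(F3)] A split variety whose normalization map is bijective is normal.
\end{itemize}

\subsection{Multiline queues}\label{sec:queues}
A \newword{multiline queue} is a sequence of nonempty subsets $S_1,\dots,S_h$ of $\ZZ/n\ZZ$ of weakly decreasing sizes. Give the elements of $S_h$ the label $h$. Once $S_r$ is labeled, each $p\in S_r$ passes its label to the first unlabeled element of $S_{r-1}$ among $p,p-1,p-2,\dots$. Larger labels go first. Among equal labels, those that can stay in place go first, and the order of the others affects neither the labels nor the weight defined below. The remaining elements of $S_{r-1}$ receive the label $r-1$. The \newword{type} of the queue is the vector of labels of $S_1$, with zeros elsewhere.

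Following a label $l$ from $S_1$ back to $S_l$ gives a strand, which we lift to integers $p_1\le\dots\le p_l$ with $p_1\in[n]$ and consecutive differences less than $n$. The weight of the strand is $x_{p_1}\cdots x_{p_l}$, where $x_{i+n}=qx_i$. The weight of a queue is the product of the weights of its strands, and $F_\chi(\bx;q)$ is the sum of the weights of the queues of type $\chi$. We set $F_0=1$. The queue $S_r=\{i:\chi_i\ge r\}$ has weight $\bx^\chi$, and every other queue of type $\chi$ has weight $\bx^\chi$ times a nonempty product of ratios $x_{i+1}/x_i$.

After reversing the order of the sites, $F_\chi$ is the ASEP polynomial of Corteel, Mandelshtam and Williams with the hopping parameter set to $0$. Their relations \cite[Theorem~1.25]{CMW} become
\begin{align}
F_{s_i\chi}&=\frac{x_i\,(F_\chi-s_iF_\chi)}{x_{i+1}-x_i}\qquad\text{if }1\le i<n\text{ and }\chi_i<\chi_{i+1},\label{eq:exchange}\\
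q^{\chi_n}F_{(\chi_n,\chi_1,\dots,\chi_{n-1})}(\bx;q)&=F_\chi(x_2,\dots,x_{n+1};q),\label{eq:rotation}
\end{align}
where $s_i$ exchanges the entries, or the $x$-variables, with indices $i$ and $i+1$.

\section{Basic properties of the Rajchgot index}\label{sec:index}

\subsection{Coinversions}
A \newword{coinversion} of $w$ is a pair $(a,b)$ with $b\in\SE(a)$. We count coinversions up to translation by $(m,m)$, so their number is $\ell(w)=\sum_{i\in[m]}|\SE(i)|$. The cells $(b,j)$ with $b\in[m]$ and $1\le j<w(b)$ that lie outside $\RD(w)$ are the cells $(b,w(a))$, one for each coinversion. Hence
\begin{equation}\label{eq:stats}
\inv(w)=\sum_{i=1}^m(w(i)-1)-\ell(w),\qquad \raj(w)=\sum_{i=1}^m(w(i)-1-\chi_i).
\end{equation}
By its definition, $\chi$ is the unique solution of the recursion
\begin{equation}\label{eq:chi}
\chi_a=\max\bigl(\{0\}\cup\{\chi_b+1-\eta(a,b):b\in\SE(a)\}\bigr).
\end{equation}
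It is therefore the least $m$-periodic integer vector $\gamma$ satisfying
\begin{equation}\label{eq:ineq}
\gamma_i\ge0\ \text{ for all }i,\qquad \gamma_a-\gamma_b+\eta(a,b)\ge1\ \text{ for all coinversions }(a,b).
\end{equation}

\subsection{Shifts and moves}
The \newword{row shift} of $w$ is $i\mapsto w(i-1)$, and its \newword{column shift} is $i\mapsto w(i)+1$. Shifts preserve $\ell(w)$ and $\sum e_i$. We also use two kinds of \newword{moves} $w\to w'$, each performed periodically.
\begin{itemize}
\item A \emph{row move} at $i$ applies if $w(i)<w(i+1)$. It exchanges these two entries.
\item A \emph{column move} at $j$ applies if $j=w(a)$ and $j+1$ is either a hole or equal to $w(b)$ with $b>a$. It applies the transposition $(j\ \,j{+}1)$ to the values of $w$.
\end{itemize}
We require $i\not\equiv0\pmod m$ and $j\not\equiv 0\pmod n$, which can always be arranged by a shift. A move then exchanges two adjacent rows or columns of $\dot w$. It either removes one coinversion, or keeps the coinversions and raises one of $w(1),\dots,w(m)$ by $1$. Thus $\inv(w')=\inv(w)+1$ by \eqref{eq:stats}.

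The next lemma is a periodic counterpart of \cite[Proposition~5.7]{PSW}.

\begin{lemma}\label{lem:goodmove}
Suppose that some $e_i$ is positive. After a shift if necessary, there is a move $w\to w'$ with $\raj(w')=\raj(w)$. If $m=n$, the move carries each value $\chi_i$ along with the entry $w(i)$.
\end{lemma}

\begin{proof}
Choose $a$ with $e_a>0$ and $e_b=0$ for all $b\in\SE(a)$. Let $r=\min\SE(a)$, and let $j$ be the least integer greater than $w(a)$ that is a hole or lies in $w(\SE(a))$. If $j=w(r)$, then $\SE(a)=\{r\}\cup\SE(r)$ and $\eta(a,r)=0$, which gives $e_a\le e_r=0$. So $j<w(r)$. Put $u=\chi_r+1-\eta(a,r)$. Put $v=0$ if $j$ is a hole, and $v=\chi_c+1$ if $j=w(c)$.

Suppose first that $u\le v$, and let $a'=r-1$. Then $w(a')\le w(a)$, so the row move at $a'$ applies. It removes the coinversion $(a',r)$ and preserves the others, with their values of $\eta$. In the recursion \eqref{eq:chi} for $\chi_{a'}$, the term coming from $r$ is $u-\eta(a',a)$. This is at most $0$ if $j$ is a hole, and otherwise at most the term $v-\eta(a',a)$ coming from $c$. So the old values of $\chi$, carried along with the entries, solve the new recursion.

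Now suppose that $u>v$. By the choice of $j$, we have $j-1=w(a')$ for some $a'\le a$, so the column move at $j-1$ applies. We have $r\in\SE(a')$, and the term coming from $r$ in the recursion for $\chi_{a'}$ is $u$. If $j=w(c)$, the move removes only the coinversion $(a',c)$, whose term is $v<u$, and again $\chi$ is unchanged. If $j$ is a hole, then $\chi_{a'}\ge u\ge1$. The move keeps all coinversions, lowers each $\eta(a',b)$ with $b\in\SE(a')$ by $1$, and raises each $\eta(b,a')$ with $a'\in\SE(b)$ by $1$. Adding $1$ to $\chi$ on the residue class of $a'$ therefore solves the new recursion, while $w(a')$ also grows by $1$.

In all cases $\raj$ is unchanged, by \eqref{eq:stats}.
\end{proof}

\section{The geometry of orbit closures}\label{sec:geometry}

Lemmas~\ref{lem:resolution}--\ref{lem:move} are stated over any algebraically closed field, since we will use them in positive characteristic.

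\subsection{A resolution of singularities}
Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $O^m$, and set $\epsilon_{i+m}=t\epsilon_i$. Write $z_1,\dots,z_n$ for the columns of $Z\in M$, and set $z_{j+n}=t^{-1}z_j$. For $Z=\dot w$, we then have $z_{w(i)}=\epsilon_i$ for all $i\in\ZZ$, and $z_j=0$ for each hole $j$. Let $\Lambda_j(Z)$ be the $O$-span of the $z_{j'}$ with $j'\le j$; it is unchanged by the action of $I_+$.

Consider the chains of lattices $(L_j)_{j\in\ZZ}$ with $L_{j+n}=t^{-1}L_j$, in which $L_j/L_{j-1}$ is zero for holes $j$ and one-dimensional otherwise. They form the affine flag variety of $GL_m$. For $Z\in G\dot w$, the chain $\Lambda(Z)$ lies in the Schubert cell $I_-\Lambda(\dot w)$.

Put $\ell=\ell(w)$. A reduced word in the affine symmetric group gives a sequence $w^0,\dots,w^\ell=w$ of periodic injections with a common image, where $w^0$ is decreasing. Here $w^k$ arises from $w^{k-1}$ by periodically exchanging two consecutive elements of the image, in positions $a_k<b_k$ with $w^k(a_k)<w^k(b_k)$. The pairs $(a_k,b_k)$ list the coinversions of $w$.

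Let $L^0$ be the $I_-$-fixed chain in which $L^0_j$ is spanned by the $\epsilon_i$ with $w^0(i)\le j$. The \newword{Bott--Samelson variety} $B$ consists of the sequences of chains $(L^1,\dots,L^\ell)$ such that $L^k_j=L^{k-1}_j$ unless $j$ is congruent modulo $n$ to an element of $[w^k(a_k),w^k(b_k))$. It is a tower of $\PP^1$-bundles. The divisors $D_k=\{L^k=L^{k-1}\}$ have normal crossings and meet in a single point $o$. Their complement maps isomorphically onto $I_-\Lambda(\dot w)$ by $L^\ell$. See \cite[Chapter~VII]{Kumar} for these standard facts.

We have $t^NO^m\subseteq L^\ell_0\subseteq L^\ell_n\subseteq O^m$ on this dense cell, and hence on all of $B$. Define
\[
Y=Y_w=\{(L^\bullet,Z)\in B\times M_N: z_j\in L^\ell_j\text{ for all }j\in[n]\},
\]
and let $\mu\colon Y\to M_N$ be the projection, which is proper and $G$-equivariant. Thus $Y$ is a subbundle of the trivial bundle $B\times M_N$, with quotient $\cQ=\bigoplus_{j\in[n]}O^m/L_j^\ell$. Over $\Lambda(\dot w)$, the fiber of $\cQ$ is dual to the span of coordinates with weights
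\begin{equation}\label{eq:Q}
x_iy_j,\qquad i\in[m],\quad 1\le j<w(i).
\end{equation}
We also write $D_k$ for its preimage in $Y$. For $i\in[m]$, let $H_i\subset Y$ be the smooth divisor where $z_{w(i)}\in L^\ell_{w(i)-1}$.

\begin{lemma}\label{lem:resolution}
The map $\mu$ takes the complement of the $D_k$ and the $H_i$ isomorphically onto $G\dot w$. Hence $\mu$ is a resolution of $X_w$, and $\operatorname{codim}X_w=\inv(w)$.
\end{lemma}

\begin{proof}
Away from the $H_i$, each quotient $L^\ell_j/L^\ell_{j-1}$ is spanned by $z_j$, so $L^\ell=\Lambda(Z)$ by Nakayama's lemma. If we also avoid the $D_k$, then after acting by $I_-$ we may assume $\Lambda(Z)=\Lambda(\dot w)$. Expanding each $z_j$ in the columns of $\dot w$ of index at most $j$ gives $Z=\dot wg$ with $g\in I_+$; at holes we choose the diagonal entry of $g$ to be $1$. The inverse morphism is given by $Z\mapsto\Lambda(Z)$. The codimension is $\operatorname{rank}\cQ-\ell$, which equals $\inv(w)$ by \eqref{eq:Q} and \eqref{eq:stats}.
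\end{proof}

Define line bundles on $B$ by $\cM^k_i=L^k_{w^k(i)}/L^k_{w^k(i)-1}$. Below, congruences of positions are taken modulo $m$.

\begin{lemma}\label{lem:bundles}
On $B$ we have
\[
\cM^\ell_i\cong\cO\Bigl(\sum_{b_k\equiv i}D_k-\sum_{a_k\equiv i}D_k\Bigr),\qquad
\omega_B\otimes\det\cQ\cong\cO\Bigl(\sum_k\bigl(\eta(a_k,b_k)-1\bigr)D_k\Bigr).
\]
\end{lemma}

\begin{proof}
Consider step $k$, and write $a=a_k$ and $b=b_k$. The rank two bundle $L^k_{w^k(b)}/L^k_{w^k(a)-1}$ is unchanged by this step. It has the subbundle $\cM^k_a$ with quotient $\cM^k_b$, and the subbundle $\cM_b^{k-1}$ with quotient $\cM_a^{k-1}$. The induced map $\cM^k_a\to\cM^{k-1}_a$ has zero divisor $D_k$. Therefore
\begin{equation}\label{eq:step}
\cM^k_a\cong\cM_a^{k-1}(-D_k),\qquad \cM^k_b\cong\cM_b^{k-1}(D_k).
\end{equation}
The other $\cM_i$ are unchanged and the $\cM^0_i$ are trivial, which proves the first formula.

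Let $\delta^k_j$ be the determinant of $L^k_j$ modulo a sufficiently small constant lattice. Up to isomorphism, it depends only on $j$ modulo $n$. For $h\le k$, let $c^k_h(j)$ count the translates $(a',b')$ of $(a_h,b_h)$ with $w^k(a')\le j<w^k(b')$. We claim that
\begin{equation}\label{eq:det}
\delta^k_j\cong\cO\Bigl(-\sum_{h\le k}c^k_h(j)D_h\Bigr).
\end{equation}
For $j=w^k(b_k)$, neither side changes at step $k$, so \eqref{eq:det} holds by induction on $k$. By \eqref{eq:step}, the two sides change by the same line bundle when $j$ is replaced by $j-1$. This proves the claim for all $j$.

The relative canonical bundle of step $k$ is $\cM^k_a\otimes(\cM^k_b)^{-1}$. By \eqref{eq:step}, its twist by $D_k$ is $\cM_a^k\otimes(\cM_b^{k-1})^{-1}\cong\delta^k_j\otimes(\delta^{k-1}_j)^{-1}$, where $j=w^k(a)$. Among the residues that are not holes, this $j$ is the only one for which $\delta_j$ changes at step $k$. Telescoping shows that $\omega_B(\sum D_k)$ is the product of the $\delta^\ell_j$ over the $j\in[n]$ that are not holes. Since $\det\cQ$ is the product of all the $(\delta_j^\ell)^{-1}$, we obtain
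\[
\omega_B\Bigl(\sum_k D_k\Bigr)\otimes\det\cQ\cong\bigotimes_{\text{holes }j\in[n]}(\delta^\ell_j)^{-1}.
\]
Now apply \eqref{eq:det}, noting that the sum of $c_k^\ell(j)$ over the holes $j\in[n]$ is $\eta(a_k,b_k)$.
\end{proof}

\subsection{The effect of shifts and moves}
The $O$-linear map $\Pi\colon\epsilon_i\mapsto\epsilon_{i+1}$ normalizes $I_-$. It identifies $M$ with the space of matrices whose first row is divisible by $t$, and it takes $\dot w$ to the matrix of the row shift $w^\downarrow$ of $w$. So $X_{w^\downarrow}\cong X_w$ up to a factor of affine space, and
\begin{equation}\label{eq:shift}
\cK_{w^\downarrow}=\cK_w(x_2,\dots,x_{m+1};\by;q)\prod_{j=1}^n(1-x_1y_j).
\end{equation}
Column shifts behave in the same way, with the roles of $\bx$ and $\by$ exchanged.

Let $w\to w'$ be a row move at $i\in[m-1]$. Let $P$ be the group generated by $I_-$ and the transposition $s_i$, so that $P/I_-\cong\PP^1$. The twisted product $P\times^{I_-}X_{w'}$ is a closed subvariety of $\PP^1\times M_N$, and we write $\tau$ for its projection to $M_N$. For a column move, define $\tau$ in the same way using $I_+$.

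\begin{lemma}\label{lem:move}
The map $\tau$ has image $X_w$ and connected fibers, and it is bijective over $G\dot w$.
\end{lemma}

\begin{proof}
Consider a row move. The cosets in $P/I_-$ are represented by $s_i$ and by the operations $u(c)$ that add $c$ times row $i+1$ to row $i$. If $v\in\cW_{m,n}$ has $v(i)<v(i+1)$, then $u(c)\dot v\in\dot vI_+$. So the fiber of $\tau$ over $\dot v$ contains either all of the cosets $u(c)I_-$ or none of them. Being closed, it is empty, a point, or $\PP^1$. By Lemma~\ref{lem:orbits}, every point of $M_N$ is equivalent under $P\times I_+$ to the image of such a $\dot v$, so all fibers are connected.

By Lemma~\ref{lem:resolution}, we have $\dim X_{w'}=\dim X_w-1$, so $\dot w\notin X_{w'}$. The fiber over $\dot w$ is thus the single point $s_iI_-$. The image of $\tau$ is closed, irreducible and $G$-stable, contains $\dot w$, and has dimension at most $\dim X_w$. Hence it is $X_w$.

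The same proof applies to a column move at $j$, where $u(c)$ adds $c$ times column $j+1$ to column $j$. We have $\dot vu(c)\in I_-\dot v$ whenever $v$ admits this move or both $j$ and $j+1$ are holes of $v$.
\end{proof}

\subsection{Rational singularities}
Define the degree-preserving operator
\[
\pi_if=\frac{x_{i+1}f-x_i\,s_if}{x_{i+1}-x_i}.
\]

\begin{proposition}\label{prop:rational}
Over $\CC$, every $X_w$ is normal and has rational singularities. If $w\to w'$ is a row move at $i\in[m-1]$, then $\cK_w=\pi_i\cK_{w'}$. For a column move, the same formula holds with the operator acting on $\by$.
\end{proposition}

\begin{proof}
\emph{Step 1: a splitting of $Y$.} In Steps 1--3, assume that $m=n$ and work in characteristic $p$. There are no holes, so Lemma~\ref{lem:bundles} gives $\omega_Y^{-1}\cong\cO_Y(\sum D_k)$. Let $\theta_0$ be the corresponding section. Choose linear forms on $M_N$ that restrict to a coordinate system on the fiber of $Y$ over $o$, and let $\theta$ be $\theta_0$ times their product. This section is invariant under scaling the fibers of $Y\to B$. So the function $\phi(1)$ of (F1) comes from the projective variety $B$, and is constant. It is nonzero at $(o,0)$ by (F1). After rescaling, $\phi$ splits $Y$ compatibly with all intersections of the $D_k$.

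\emph{Step 2: $X_w$ is split.} Let $d=\sum d_i$, take $N>d$, and let $\Delta\subseteq M_N$ be the subscheme defined by the $d$ equations $\det Z\equiv0\pmod{t^d}$. Consider the matrices whose Smith form has exactly $c_k$ entries divisible by $t^k$, for $1\le k\le N$. They form an irreducible locus of codimension $\sum c_k^2$. Indeed, the condition $\operatorname{corank}Z(0)=c_1$ has codimension $c_1^2$, and we may induct on the Schur complement divided by $t$. This locus lies in $\Delta$ exactly when $\sum c_k\ge d$. Hence $\Delta$ is an irreducible complete intersection. It is smooth where $c_1\le1$, since there some cofactor is a unit. The rest of $\Delta$ has codimension at least $d+2$ in $M_N$. By Serre's criterion, $\Delta$ is normal.

The matrices whose determinant has valuation exactly $d$ form a dense open subset of $\Delta$, which is a finite union of orbits and contains $\dot w$. Let $G\dot v$ be the dense one, so that $\Delta=X_v$. Then $\Lambda(\dot w)$ lies in the closure of $I_-\Lambda(\dot v)$, so a reduced word for $v$ contains one for $w$. Thus $Y_w$ is an intersection of divisors $D_k$ of $Y_v$. Since $X_v$ is normal, we have $\mu_*\cO_{Y_v}=\cO_{X_v}$. By Step 1 and (F2), the variety $X_w=\mu(Y_w)$ is split.

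\emph{Step 3: normality in characteristic $p$.} We induct on $\ell(w)$. If $\ell(w)=0$, then $X_w$ is a linear space. Otherwise, after a shift, there is a row move $w\to w'$. The source of $\tau$ is normal by induction, so $\tau$ factors through a surjection onto the normalization of $X_w$. As $\tau$ has connected fibers, the normalization map is bijective. Now apply (F3).

\emph{Step 4: normality over $\CC$.} The map $\mu$ is defined over $\ZZ$. In characteristic $0$ and in all large characteristics, the geometric fibers of its scheme-theoretic image are the varieties $X_w$. Geometric normality of fibers is a constructible condition on the base \cite[\S9.9]{EGA}. So $X_w$ is normal over $\CC$ when $m=n$.

If $m<n$, append $n-m$ zero rows to $\dot w$, and let $\widehat X$ be the closure of the Iwahori orbit of the resulting square matrix modulo $t^N$. It is normal by Lemma~\ref{lem:orbits}(3) and the square case. Projection to the first $m$ rows maps this orbit onto $G\dot w$. Hence $\CC[X_w]$ is the ring of invariants in $\CC[\widehat X]$ for the action of $\CC^\times$ that scales the last $n-m$ rows. So $X_w$ is normal.

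\emph{Step 5: rational singularities.} Over $\CC$, the map $\tau$ of any move is birational by Lemma~\ref{lem:move}, so $\tau_*\cO=\cO_{X_w}$. The structure sheaf of its source is a quotient of $\cO_{\PP^1\times X_w}$, so its higher direct images vanish. Thus $R\tau_*\cO=\cO_{X_w}$. Induction on $\ell(w)$, as in Step 3, shows that $X_w$ has rational singularities. Finally, localization at the two torus-fixed points of $\PP^1$ gives, for a row move,
\[
\cK_w=\frac{\cK_{w'}}{1-x_i/x_{i+1}}+\frac{s_i\cK_{w'}}{1-x_{i+1}/x_i}=\pi_i\cK_{w'}.
\]
Column moves are identical.
\end{proof}

\section{Degrees of $K$-polynomials}\label{sec:degrees}

We work over $\CC$ from now on. Put $E=\operatorname{Ext}_R^{\inv(w)}(\CC[X_w],R)$. Since $X_w$ has rational singularities,
\[
E=H^0\bigl(Y,\omega_Y\otimes\mu^*\omega_{M_N}^{-1}\bigr)=H^0\bigl(Y,\omega_B\otimes\det\cQ\bigr),
\]
where we suppress the pullback from $B$. These identifications are equivariant for $G$ and for the rescaling of $t$. Let $U\subset G$ be the pro-unipotent radical, and let $T$ be the torus generated by the constant diagonal matrices and the rescaling of $t$.

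By Lemma~\ref{lem:bundles}, the bundle $\omega_B\otimes\det\cQ$ has a rational section $\sigma$ with
\[
\operatorname{div}\sigma=\sum_k\bigl(\eta(a_k,b_k)-1\bigr)D_k .
\]
The class of $z_{w(i)}$ is a section of $\cM^\ell_i$ on $Y$ with divisor $H_i$. By the same lemma, it determines a rational function $f_i$ on $Y$ with
\[
\operatorname{div}f_i=H_i+\sum_{a_k\equiv i}D_k-\sum_{b_k\equiv i}D_k .
\]

\begin{proposition}\label{prop:invariants}
The space $E^U$ has a basis consisting of the elements $\sigma f_1^{\gamma_1}\cdots f_m^{\gamma_m}$, where $\gamma$ runs over the integer solutions of \eqref{eq:ineq}. Such an element has weight
\[
\bm_w^{-1}\prod_{i=1}^m\bigl(x_iy_{w(i)}\bigr)^{\gamma_i-\chi_i}.
\]
\end{proposition}

\begin{proof}
A rational section of a line bundle on $B$ is determined up to a scalar by its divisor, and the $D_k$ are stable under $G$ and $T$. Also, $I_+$ rescales the class of $z_{w(i)}$ by a character. So $\sigma$ and the $f_i$ are $U$-invariant eigenvectors for $T$.

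On the torus $T\dot w\cong(\CC^\times)^m$, the function $f_i$ is a nonzero multiple of the coefficient of $\epsilon_i$ in $z_{w(i)}$. In particular, it has weight $x_iy_{w(i)}$. Since $G\dot w=U\cdot T\dot w$, the $U$-invariant regular functions on $G\dot w$ are the Laurent polynomials in the $f_i$. The section $\sigma$ has no zeros or poles on $G\dot w$, and distinct Laurent monomials have distinct weights. Therefore $E^U$ has a basis consisting of those $\sigma f^\gamma$ that are regular on $Y$. The order of $\sigma f^\gamma$ along $H_i$ is $\gamma_i$, and its order along $D_k$ is $\gamma_{a_k}-\gamma_{b_k}+\eta(a_k,b_k)-1$. So the conditions for being regular are exactly \eqref{eq:ineq}.

The weight of $\sigma$ is the weight of the fiber of $\omega_B\otimes\det\cQ$ at the fixed point $\Lambda(\dot w)$. The Schubert cell is parametrized by the root subgroups $\epsilon_a\mapsto\epsilon_a+c\,\epsilon_b$ of the coinversions $(a,b)$. The coordinate $c$ has weight $x_b/x_a=x_by_{w(a)}/(x_ay_{w(a)})$. The numerators $x_by_{w(a)}$ cancel the weights in \eqref{eq:Q} whose cells lie outside $\RD(w)$. Hence the inverse of the weight of $\sigma$ is
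\[
\prod_{(i,j)\in\RD(w)}x_iy_j\ \prod_{a=1}^m\bigl(x_ay_{w(a)}\bigr)^{|\SE(a)|}
=\bm_w\prod_{a=1}^m\bigl(x_ay_{w(a)}\bigr)^{\chi_a}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:degree}
We have $\deg\cK_w=\raj(w)$ and $\reg X_w=\raj(w)-\inv(w)$. The monomial $\bm_w$ has coefficient $1$ in $\fCM_w$, and every other monomial of $\fCM_w$ is $\bm_w$ times a nonempty product of ratios $x_i/x_{i+1}$ and $y_j/y_{j+1}$.
\end{theorem}

\begin{proof}
Each graded piece of $E$ is a finite-dimensional rational $U$-module, so each of its nonzero submodules contains a nonzero invariant. Since $\chi$ is the least solution of \eqref{eq:ineq}, Proposition~\ref{prop:invariants} shows that the lowest degree of $E$ is $-\deg\bm_w=-\raj(w)$. Lemma~\ref{lem:duality} now gives the degree and the regularity.

The invariants in this degree are spanned by $\sigma f^\chi$, which has weight $\bm_w^{-1}$. Let $g$ be a weight vector of the same degree that is not a multiple of $\sigma f^\chi$. The $U$-submodule generated by $g$ contains $\sigma f^\chi$. The weights of the Lie algebra of $U$ are ratios $x_i/x_{i'}$ with $i<i'$ and $y_j/y_{j'}$ with $j<j'$. So $\bm_w^{-1}$ is the weight of $g$ times a nonempty product of ratios $x_i/x_{i+1}$ and $y_j/y_{j+1}$. No such product equals $1$, as we see by giving $x_i$, $y_j$ and $q$ the sizes $i/m$, $j/n$ and $1$. By Lemma~\ref{lem:duality}, $\fCM_w$ is the sum of the inverses of the weights in this degree, and the remaining claims follow.
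\end{proof}

\begin{example}
Let $w=(1,\dots,r,\ r+1+kn,\dots,m+kn)$, with $r<m$ and $k\ge1$. Then $\inv(w)=k(m-r)(n-r)$. Up to a factor of affine space, $X_w$ is the principal component of the scheme of jets modulo $t^k$ of the variety of matrices of rank at most $r$. We have $e_i=k(m-r)$ for $i\le r$ and $e_i=0$ otherwise, so $\reg X_w=kr(m-r)$. This agrees with the Hilbert series found in \cite{XZ}.
\end{example}

\section{Factorization and multiline queues}\label{sec:factor}

We first identify some types for which there is only one queue.

\begin{lemma}\label{lem:monomial}
If $\chi_{i+1}\ge\chi_i-1$ for all $i\in\ZZ/n\ZZ$, then $F_\chi=\bx^\chi$.
\end{lemma}

\begin{proof}
We show by induction on $r$ that, in any queue of type $\chi$, we have $S_r=\{i:\chi_i\ge r\}$ with labels $\chi_i$. This is clear for $r=1$. Let $r\ge2$, and suppose that $p\in S_r$ passes its label $l\ge r$ to $p'\le p$, so that $\chi_{p'}=l$. If $p'<p$, then $\chi_{p'+1}\ge l-1\ge r-1$, so $p'+1\in S_{r-1}$. As it was passed over, it was already labeled, and hence $\chi_{p'+1}\ge l$. Repeating this argument gives $\chi_p\ge l$. Thus the elements of $S_r$ with label at least $l$ lie in $\{i:\chi_i\ge l\}$. The two sets have the same size for each $l\ge r$, so they are equal.
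\end{proof}

\begin{theorem}\label{thm:factor}
Every $\fCM_w$ is a polynomial in $\bx$ times a polynomial in $\by$, over $\ZZ[q^{\pm1}]$. If $m=n$, then $\fCM_w=\bm_w\,\fR_{\chi(w)}(\bx;q)\,\fR_{\chi(w^{-1})}(\by;q)$.
\end{theorem}

\begin{proof}
We induct on $\sum e_i=\reg X_w$. If it is zero, then $X_w$ is a linear space, and the Koszul complex shows that $\fCM_w$ is a single monomial, which must be $\bm_w$. Suppose that it is positive. By \eqref{eq:shift}, the property of factoring is unaffected by shifts. So we may assume that there is a move $w\to w'$ as in Lemma~\ref{lem:goodmove}. Then $\reg X_{w'}=\reg X_w-1$, and $\cK_w$ and $\cK_{w'}$ have the same degree. Proposition~\ref{prop:rational} gives
\begin{equation}\label{eq:top}
\fCM_w=-\pi_i\,\fCM_{w'},
\end{equation}
with $\pi_i$ acting on $\bx$ for a row move and on $\by$ for a column move. This operator acts on just one of the two factors, which proves the first claim.

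Now let $m=n$. Put $d=\sum d_i$, $\chi=\chi(w)$ and $\psi=\chi(w^{-1})$, so that $\psi_{w(i)}=\chi_i$. Transposition exchanges $X_w$ with $X_{w^{-1}}$ and $\bx$ with $\by$. For $i\in[n]$, the number of cells in row $i$ of $\RD(w)$, plus $|\SE(i)|$, is
\[
\#\{b>i:w(b)\ge1\}=n+d-i.
\]
So $x_i$ has exponent $n+d-i-\chi_i$ in $\bm_w$. The characterization of $\bm_w$ in Theorem~\ref{thm:degree} is symmetric under transposition, so $y_j$ has exponent $n+d-j-\psi_j$. Let a bar denote inversion of all variables, including $q$, and let $\doteq$ denote equality up to a power of $q$. It suffices to prove that
\begin{equation}\label{eq:goal}
\fCM_w\doteq\overline{F_\chi(\bx;q)}\ \overline{F_\psi(\by;q)}\ \prod_{i=1}^n(x_iy_i)^{n+d-i}.
\end{equation}
Indeed, each $\fR$ is $1$ plus a sum of nonempty products of ratios of consecutive variables, so Theorem~\ref{thm:degree} then determines the power of $q$.

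We prove \eqref{eq:goal} by the same induction. If all $e_i$ vanish, then $w$ is increasing on each $\SE(i)$, and $\chi_i=|\SE(i)|$. It follows that $\SE(i)\setminus\{i+1\}\subseteq\SE(i+1)$, so $\chi_{i+1}\ge\chi_i-1$. The same holds for $\psi$. By Lemma~\ref{lem:monomial}, both sides of \eqref{eq:goal} are $\bm_w$ up to a power of $q$.

A row shift raises $d$ by $1$, rotates $\chi$, and fixes $\psi$. By \eqref{eq:shift}, it replaces $\fCM_w$ with
\[
x_1^n\,y_1\cdots y_n\,\fCM_w(x_2,\dots,x_{n+1};\by;q).
\]
By \eqref{eq:rotation}, it has the same effect on the right side of \eqref{eq:goal}, up to a power of $q$. So \eqref{eq:goal} holds for $w$ if and only if it holds for its row shift. By symmetry, the same is true for column shifts.

After shifting and transposing, we may therefore assume that the move of Lemma~\ref{lem:goodmove} is a row move at some $i\in[n-1]$. Then $w'$ has the same $d$ and $\psi$ as $w$, while $\chi(w')=s_i\chi$. Also $\chi_i>\chi_{i+1}$, since $i+1\in\SE(i)$. The monomial $\prod_kx_k^{n+d-k}$ is $x_i$ times a monomial symmetric in $x_i$ and $x_{i+1}$, and $\pi_i$ commutes with multiplication by the latter. For $g=\overline{F_{s_i\chi}}$, the relation \eqref{eq:exchange} gives
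\[
-\pi_i(x_ig)=x_i\cdot\frac{x_{i+1}(g-s_ig)}{x_i-x_{i+1}}=x_i\,\overline{F_\chi}.
\]
Together with \eqref{eq:top}, this carries \eqref{eq:goal} from $w'$ to $w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem{Chou} J.~C.-A.~Chou, \emph{Castelnuovo--Mumford regularity of skew-symmetric matrix Schubert varieties}, arXiv:2609.24957.

\bibitem{CR} Y.~Cid-Ruiz, \emph{On the support of double Grothendieck polynomials}, arXiv:2609.30675.

\bibitem{CMW} S.~Corteel, O.~Mandelshtam and L.~Williams, \emph{From multiline queues to Macdonald polynomials via the exclusion process}, Amer. J. Math. \textbf{144} (2022); numbering as in arXiv:1811.01024.

\bibitem{Docampo} R.~Docampo, \emph{Arcs on determinantal varieties}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem{DMS} M.~Dreyer, K.~M\'esz\'aros and A.~St.~Dizier, \emph{On the degree of Grothendieck polynomials}, Algebr. Comb. \textbf{7} (2024).

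\bibitem{FM} P.~A.~Ferrari and J.~B.~Martin, \emph{Stationary distributions of multi-type totally asymmetric exclusion processes}, Ann. Probab. \textbf{35} (2007).

\bibitem{Fulton} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992).

\bibitem{GJS} S.~R.~Ghorpade, B.~Jonov and B.~A.~Sethuraman, \emph{Hilbert series of certain jet schemes of determinantal varieties}, arXiv:1210.3841.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{Jonov} B.~Jonov, \emph{Initial complex associated to a jet scheme of a determinantal variety}, arXiv:1006.3883.

\bibitem{Kempf} G.~Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. \textbf{37} (1976).

\bibitem{KM} A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. \textbf{161} (2005).

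\bibitem{KoMo} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Kumar} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem{MS} V.~B.~Mehta and V.~Srinivas, \emph{Normality of Schubert varieties}, Amer. J. Math. \textbf{109} (1987).

\bibitem{PY} J.~Pan and T.~Yu, \emph{Top-degree components of Grothendieck and Lascoux polynomials}, Algebr. Comb. \textbf{7} (2024).

\bibitem{PSW} O.~Pechenik, D.~E~Speyer and A.~Weigandt, \emph{Castelnuovo--Mumford regularity of matrix Schubert varieties}, Selecta Math. \textbf{30} (2024); arXiv:2111.10681.

\bibitem{RRRSW} J.~Rajchgot, Y.~Ren, C.~Robichaux, A.~St.~Dizier and A.~Weigandt, \emph{Degrees of symmetric Grothendieck polynomials and Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. \textbf{149} (2021).

\bibitem{RRW} J.~Rajchgot, C.~Robichaux and A.~Weigandt, \emph{Castelnuovo--Mumford regularity of ladder determinantal varieties and patches of Grassmannian Schubert varieties}, J. Algebra \textbf{617} (2023).

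\bibitem{Ramanathan} A.~Ramanathan, \emph{Schubert varieties are arithmetically Cohen--Macaulay}, Invent. Math. \textbf{80} (1985).

\bibitem{XZ} Y.~Xu and H.~Zuo, \emph{Hilbert series of jet schemes of determinantal varieties}, arXiv:2611.40141.

\bibitem{Yu} T.~Yu, \emph{Connection between Schubert polynomials and top Lascoux polynomials}, arXiv:2306.04159.

\end{thebibliography}

\end{document}
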